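\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}[1]{\langle #1\rangle}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\dd}{\mathcal{D}}
\newcommand{\RR}{\mathcal{R}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Subcritical convection-diffusion without a maximum principle]{Large time behavior of subcritical convection-diffusion equations without a maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the large time behavior of $u_t+|u|^{q-1}u_{x_1}=Lu$ in $\rr^d$, $1<q\le 1+1/d$, for dissipative operators $L$ that need not satisfy the maximum principle. The class contains nonlocal diffusions with kernels of changing sign, the Korteweg--de Vries--Burgers operator, and diffusions with higher order terms. For localized data of any size and sign, the solution converges in $L^1$ to the same self-similar profile as for $L=\Delta$. For $d=1$ and $q<2$ this is the $N$-wave. The even flux $|u|^q$ is also treated. The main step is a uniform $L^1$ bound. We obtain it by showing that suitable local $L^p$ norms eventually decrease over long time steps, and by deducing that Kato's inequality holds up to an integrable error.
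\end{abstract}

\maketitle

\section{Introduction}

We study the large time behavior of the solutions of
\begin{equation}\label{eq}
\left\{
\begin{array}{ll}
u_t+\partial_1 f(u)=Lu,& x=(x_1,x')\in \rr^d,\ t>0,\\[6pt]
u(0)=\varphi,
\end{array}
\right.
\end{equation}
where $d\ge1$, $1<q\le 1+1/d$, and $f(u)=|u|^{q-1}u/q$ or $f(u)=|u|^q/q$. The operator is
\[
Lu=P(\nabla)u+J\ast u,\qquad \widehat{Lu}=-m\hat u,\qquad m(\xi)=-P(i\xi)-\hat J(\xi).
\]
We assume that, for some integer $k\ge0$, some $\beta\in(0,1]$ and some $c_0>0$,
\begin{itemize}
\item[(H1)] $P$ is a real polynomial of degree at most $2k+1$, $J$ is a real function, and $(1+|x|)^{2+\beta}J\in L^1(\rr^d)$;
\item[(H2)] $m(0)=0$ and $\re m(\xi)\ge c_0|\xi|^2(1+|\xi|^2)^{k-1}$ for all $\xi\in\rr^d$.
\end{itemize}
No sign condition is imposed on $J$. Passing to a moving frame, changing the space variables linearly and multiplying $u$ by a constant, we may and do assume that
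\begin{equation}\label{norm}
m(\xi)=|\xi|^2+o(|\xi|^2)\quad\text{as }\xi\to0.
\end{equation}
The following operators satisfy (H1)--(H2):
\[
J\ast u-u\ \ (k=0),\qquad u_{xx}-u_{xxx}\ \text{ and }\ \Delta u-\partial_1\Delta u\ \ (k=1),\qquad \Delta u-\Delta^2u\ \ (k=2).
\]
In the first one, $J$ is any kernel as in (H1) with mass one, a positive definite matrix of second moments, and $\re\hat J(\xi)<1$ for $\xi\ne0$. On the initial datum we assume
\begin{equation}\label{data}
(1+|x|)^s\varphi\in L^2(\rr^d)\ \text{ for some } s>d/2,\qquad\text{and }\varphi\in L^\infty(\rr^d)\text{ if }k=0.
\end{equation}
Then \eqref{eq} has a unique global solution, in the entropy sense if $k=0$ (see Section \ref{sec2}).

For $L=\Delta$ and odd $f$, the asymptotic behavior was found by Escobedo and Zuazua \cite{EZ}, Escobedo, V\'azquez and Zuazua \cite{EVZ1,EVZ2}, and Carpio \cite{Ca}. It is given by the fundamental entropy solution $W_M$ of
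\begin{equation}\label{limit}
U_t+\partial_1f(U)=\Delta_*U,\qquad
\Delta_*=\begin{cases}\Delta_{x'},& q<1+1/d,\\ \Delta,& q=1+1/d.\end{cases}
\end{equation}
For $M\ge0$ this is the nonnegative solution with datum $M\delta_0$, and we put $W_{-M}=-W_M$. It is self-similar:
\[
W_M(t,x)=t^{-\gamma}W_M(1,t^{-\nu}x_1,t^{-1/2}x'),\qquad \gamma=\frac{d+1}{2q},\quad \nu=1-\gamma(q-1)\ge\frac12 .
\]
If $d=1$, $q<2$ and $M>0$, it is the $N$-wave \cite{LP}, equal to $(x/t)^{1/(q-1)}$ on the interval $0<x<(\frac{qM}{q-1})^{(q-1)/q}t^{1/q}$ and to zero elsewhere.

Under (H1)--(H2) positive data can produce solutions of changing sign, and the $L^1$ norm can increase. The only evident a priori bound is the one in $L^2$. Our first result shows that part of the lost monotonicity returns at large times. It holds for the more general equation
\begin{equation}\label{gen}
u_t+\dv F(u)=Lu,\qquad F\in C^1(\rr;\rr^d),\quad F(0)=0,\quad |F'(s)|\le C|s|^{q-1}.
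\end{equation}
Let $Q=(-\frac12,\frac12)^d$, and set
\[
\loc{w}(x)=\|w\|_{L^2(x+Q)},\qquad H_p(t)=\int_{\rr^d}\loc{u(t)}^p\,dx.
\]

\begin{theorem}\label{thm.lp}
Assume {\rm (H1)}, {\rm (H2)}, \eqref{data} and $1<q\le1+1/d$, and let $u$ solve \eqref{gen}. For every $p\in(1,2]$ there exist $T\ge1$ and $t_0\ge0$ such that
\[
H_p(t+T)\le H_p(t)\qquad\text{for all }t\ge t_0.
\]
\end{theorem}

The numbers $T$ and $t_0$ depend on $p$, so one cannot let $p\to1$. However, the dissipation behind this inequality controls the failure of Kato's inequality, and this gives the endpoint bound.

\begin{theorem}\label{thm.l1}
Under the same assumptions, $\sup_{t\ge0}\|u(t)\|_{L^1}<\infty$, and the limits
\[
M_\pm=\lim_{t\to\infty}\int_{\rr^d}u^\pm(t,x)\,dx,\qquad u^\pm=\max(\pm u,0),
\]
exist.
\end{theorem}

Our main result is the following.

\begin{theorem}\label{thm.main}
Assume {\rm (H1)}, {\rm (H2)}, \eqref{norm}, \eqref{data} and $1<q\le1+1/d$. The solution of \eqref{eq} satisfies
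\begin{equation}\label{conv}
\lim_{t\to\infty}t^{\frac{d+1}{2q}\left(1-\frac1p\right)}\|u(t)-W(t)\|_{L^p(\rr^d)}=0,\qquad 1\le p\le2,
\end{equation}
where
\begin{itemize}
\item[(i)] $W=W_M$ with $M=\int\varphi$, if $f(u)=|u|^{q-1}u/q$;
\item[(ii)] $W(t,x)=W_{M_+}(t,x_1,x')-W_{M_-}(t,-x_1,x')$, if $f(u)=|u|^q/q$.
\end{itemize}
\end{theorem}

For instance, for $1<q<2$ every solution of the generalized KdV--Burgers equation
\[
u_t+|u|^{q-1}u_x+u_{xxx}=u_{xx}
\]
with datum as in \eqref{data} converges in $L^1$ to the $N$-wave with the same mass. For nonnegative kernels the assumptions can be relaxed.

\begin{corollary}\label{cor}
Let $Lu=J\ast u-u$, where $J\in L^1(\rr^d,1+|x|^2)$ is nonnegative and even, with mass one and $\int x_ix_jJ=2\delta_{ij}$. Let $1<q\le1+1/d$ and $f(u)=|u|^{q-1}u/q$. Then $\|u(t)-W_M(t)\|_{L^1}\to0$ for every $\varphi\in L^1(\rr^d)$ of mass $M$.
\end{corollary}

Our starting point is the paper of Cazacu, Ignat and Pazoto \cite{CIP}. They prove convergence to the $N$-wave for nonnegative kernels when $d=1$ and $1<q<2$. They predict a similar result in $\rr^d$ for $1<q<1+1/d$, and they ask about even nonlinearities. Corollary \ref{cor} and Theorem \ref{thm.main}(ii) address these two questions. The subcritical theory has since been developed for fractional diffusion by Ignat and Stan \cite{IS}, for stable operators in $\rr^d$ by Endal, Ignat and Quir\'os \cite{EIQ}, and for non-integrable data by De Nitti, Ignat and Quir\'os \cite{DIQ}. For $L=\partial_x^2$ and even flux, $N$-waves of zero mass were shown to occur in \cite{BKL}. All these works rely on the maximum principle, through comparison, $L^1$ contraction or Oleinik estimates.

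For equations without a maximum principle, the classical results concern critical and supercritical exponents. We mention the work of Amick, Bona and Schonbek \cite{ABS} and Karch \cite{Ka} on the KdV--Burgers equation, and the renormalization group method of Bricmont, Kupiainen and Lin \cite{BrKL}. The monograph \cite{HKNS} treats general symbols, including some subcritical problems under restrictions on the data or on the exponent. When $q<1+1/d$ and $M\neq0$, the convection is not a perturbation of the linear flow, however small the datum is. As far as we know, convergence to $W_M$ in this range was not known for the KdV--Burgers equation or for kernels of changing sign, even for small data. We do not obtain a rate in \eqref{conv}, and we do not treat $p>2$.

The new arguments are in Sections \ref{sec3} and \ref{sec4}. Over a long time step the flow is close to convolution with a Gaussian, and the error is bounded by the \emph{oscillation} of the solution. Because the equation is conservative, this error changes $H_p$ only at second order in the oscillation, and it is absorbed by the gap in Jensen's inequality. After that we follow the scaling method used in \cite{EVZ1,CIP}. The Oleinik estimate is replaced there by an interaction identity of the kind used by Golse and Perthame \cite{GP}, which is a quantitative form of Tartar's method \cite{Ta}.

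Section \ref{sec2} contains the basic facts on the equation and on its limit. Theorems \ref{thm.lp} and \ref{thm.l1} are proved in Sections \ref{sec3} and \ref{sec4}. Section \ref{sec5} gives the sharp decay and the compactness estimates, and Section \ref{sec6} the proofs of Theorem \ref{thm.main} and Corollary \ref{cor}.

\section{Dissipative conservation laws}\label{sec2}

We write $\|\cdot\|_p$ for the norm of $L^p(\rr^d)$. The letters $C$ and $c_0$ denote positive constants, which may depend on the equation, on $\varphi$ and on the exponent $p$. We define $G_t$ and $K_t$ by $\hat G_t=e^{-t|\xi|^2}$ and $\hat K_t=e^{-tm}$, and we set
\[
E(t)=\|u(t)\|_2^2,\qquad D(t)=(2\pi)^{-d}\int\re m(\xi)\,|\hat u(t,\xi)|^2d\xi .
\]

\subsection{Solutions}
The solutions of \eqref{gen} that we consider belong to $C([0,\infty);L^2)$ and satisfy, for $0\le s\le t$,
\begin{gather}
u(t)=K_{t-s}\ast u(s)-\dv\int_s^tK_{t-\sigma}\ast F(u(\sigma))\,d\sigma,\label{duhamel}\\
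E(t)+2\int_s^tD(\sigma)\,d\sigma\le E(s).\label{energy}
\end{gather}

If $k\ge1$, we take \eqref{duhamel} as the definition. The map $u\mapsto F(u)$ is Lipschitz on bounded sets from $L^2$ to $L^{2/q}$, and $L^{2/q}\subset H^{-3/4}$ because $d(q-1)\le1$. For $s\le1$, convolution with $\nabla K_s$ maps $H^{-3/4}$ to $L^2$ with norm at most $Cs^{-7/8}$. The contraction principle gives a unique local solution, which is the limit of the approximations obtained by a sharp frequency cutoff. These satisfy the energy identity. Hence \eqref{energy} holds and the solution is global.

If $k=0$, then $Lu=J\ast u-\Lambda u+b\cdot\nabla u$, where $b\in\rr^d$ and $\Lambda=\int J>0$ by (H2). We take the Kru\v{z}kov entropy solution with flux $F(u)-bu$ and source $J\ast u-\Lambda u$. The source is a bounded operator on $L^1$ and on $L^\infty$. So \cite{Kr} and a fixed point argument give a unique solution in $C([0,\infty);L^1)$ which is bounded on bounded time intervals. The weak formulation gives \eqref{duhamel}, and the entropy $u^2$ gives \eqref{energy}.

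\subsection{The linear flow}
For a measure $\mu$ on $\rr^d$ and $T\ge1$ let
\[
[\mu]_T=\int\big(1+|z|/\sqrt T\big)^2d|\mu|(z),\qquad [\mu]=[\mu]_1.
\]
These norms are submultiplicative under convolution and nonincreasing in $T$. We call $\kappa$ a \emph{majorant} if it is a nonnegative measure with $[\kappa]<\infty$. Part (ii) below is a central limit theorem for signed kernels; see \cite{DS} for discrete results of this type.

\begin{lemma}\label{linear}
{\rm (i)} If $\zeta$ is a Schwartz function and $\zeta_\tau=\tau^{-d/2}\zeta(\cdot/\sqrt\tau)$, then $[(L-\Delta)\zeta_\tau]_\tau\le C_\zeta\tau^{-1-\beta/2}$ for $\tau\ge1$.

{\rm (ii)} For $t\ge1$, $K_t$ is a measure and $[K_t-G_t]_t\le Ct^{-\beta/2}$.

{\rm (iii)} For $t\ge0$, $[G_{1/2}\ast K_t]_{1+t}\le C$.
\end{lemma}

\begin{proof}
(i) In $J\ast\zeta_\tau$, expand $\zeta_\tau(\cdot-z)$ to second order in $z$. With $y=z/\sqrt\tau$, the remainder has $[\,\cdot\,]_\tau$ norm at most $C\min(|y|^2,|y|^3)\le C|y|^{2+\beta}$. By \eqref{norm}, the terms of order at most two in $L\zeta_\tau$ add up to $\Delta\zeta_\tau$. The other terms of $P$ contribute $O(\tau^{-3/2})$.

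(ii) We identify measures with their Fourier transforms. If $k\ge1$, then $e^{tP(i\xi)}$ is a Schwartz function for $t>0$. If $k=0$, it corresponds to a multiple of a Dirac mass. So $[K_t]$ is locally bounded on $[1,\infty)$, and we may assume that $t$ is large.

Let $\theta\ge0$ be smooth, with $\theta=1$ for $|\xi|\le1$ and $\theta=0$ for $|\xi|\ge2$. Put $\theta_j=\theta(2^j\cdot)$, $\chi_j=\theta_j-\theta_{j+1}$ and $n=m-|\xi|^2$. By (i) and by scaling,
\[
[\theta_{j-1}n]_{4^j}\le C2^{-j(2+\beta)},\qquad [\chi_je^{-t|\xi|^2}]_{4^j}\le Ce^{-c_0t4^{-j}}.
\]
We have $\chi_j(e^{-tm}-e^{-t|\xi|^2})=\chi_je^{-t|\xi|^2}(e^{-t\theta_{j-1}n}-1)$. Hence there is $j_0$ such that
\[
[\chi_j(e^{-tm}-e^{-t|\xi|^2})]_{4^j}\le C2^{-j\beta}\,t4^{-j}e^{-c_0t4^{-j}/2}\qquad\text{for }j\ge j_0.
\]
Let $4^{j_1}\le t<4^{j_1+1}$. The sum of these bounds over $j_0\le j<j_1$ is $O(t^{-\beta/2})$. The same factorization bounds $[\theta_{j_1}(e^{-tm}-e^{-t|\xi|^2})]_t$ by $Ct^{-\beta/2}$.

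It remains to consider $(1-\theta_{j_0})e^{-tm}=(1-\theta_{j_0})e^{-t\tilde m}$, where $\tilde m=m+\theta_{j_0+1}$ satisfies $\inf\re\tilde m>0$. The characters of the convolution algebra $\mathbb C\delta_0\oplus L^1((1+|z|)^2dz)$ are the evaluations of the Fourier transform at points of $\rr^d\cup\{\infty\}$. If $k\ge1$, then $e^{-t\tilde m}$, $1\le t\le2$, is a bounded family in this algebra. The spectral radius formula shows that $[e^{-t\tilde m}]$ decays exponentially. If $k=0$, the same holds after removing the factor $e^{itb\cdot\xi}$, whose norm is $O(t^2)$. Likewise $[(1-\theta_{j_0})e^{-t|\xi|^2}]$ decays exponentially.

(iii) For $t\ge1$ use (ii). For $t\le1$ the functions $e^{tP(i\xi)-|\xi|^2/2}$ are bounded in the Schwartz space.
\end{proof}

\subsection{Regularized solutions}

\begin{lemma}\label{moll}
Let $\tau\ge1$ and $v=G_\tau\ast u$. Then
\begin{equation}\label{eq.v}
v_t+\dv F(v)=\Delta v+\dv\RR,
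\end{equation}
where
\begin{equation}\label{est.v}
\|\nabla v\|_2^2\le CD,\qquad \|u-v\|_2^2\le C\tau D,\qquad \|\RR\|_2^2\le(\eps_\tau+C\tau E^{q-1})D.
\end{equation}
Here $C$ does not depend on $\tau$, and $\eps_\tau\to0$ as $\tau\to\infty$. Moreover $E(t)\to0$ as $t\to\infty$. If $k=0$, then also $\|u(t)\|_\infty\to0$.
\end{lemma}

\begin{proof}
The first two bounds follow from $\re m\ge c_0\min(1,|\xi|^2)$. We take $\RR=\RR_1+\RR_2$ with
\[
\hat\RR_1=i\xi|\xi|^{-2}(m-|\xi|^2)e^{-\tau|\xi|^2}\hat u,\qquad \RR_2=F(v)-G_\tau\ast F(u).
\]
By \eqref{norm}, $\|\RR_1\|_2^2\le o(1)D$ as $\tau\to\infty$. Since $q\le2$ and $v^2\le G_\tau\ast u^2\le E$, H\"older's inequality gives
\[
|\RR_2(x)|^2\le CE^{q-1}\int G_\tau(z)|u(x-z)-v(x)|^2dz.
\]
Integrated in $x$, the last integral equals $\|u\|_2^2-\|v\|_2^2\le C\tau D$. This proves \eqref{est.v}.

Now fix $\tau=1$. Let $\eta_\delta(0)=\eta_\delta'(0)=0$ and $\eta_\delta''=1_{(-\delta,\delta)}$. By \eqref{eq.v} and \eqref{est.v},
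\[
\int\eta_\delta(v(t))\le\int\eta_\delta(v(s))+C\int_s^\infty D\qquad\text{for }t\ge s.
\]
Choose $t_n\to\infty$ with $D(t_n)\to0$. The functions $v(t_n)$ are bounded in every $H^N$ and their gradients tend to zero in $L^2$, so $\|v(t_n)\|_\infty\to0$. Thus $\eta_\delta(v(t_n))=v(t_n)^2/2$ for large $n$, and
\[
\tfrac12\lim_{t\to\infty}E(t)\le\int\eta_\delta(v(s))+C\int_s^\infty D.
\]
Letting $\delta\to0$ and then $s\to\infty$, we get $E(t)\to0$.

If $k=0$, the maximum principle for the conservation law with given source $J\ast u$ yields
\[
\|u(t)\|_\infty\le e^{-\Lambda t}\|\varphi\|_\infty+\int_0^te^{-\Lambda(t-s)}\|J\ast u(s)\|_\infty ds.
\]
Splitting $J$ into a part in $L^2$ and a part which is small in $L^1$, we have $\|J\ast u\|_\infty\le\frac\Lambda2\|u\|_\infty+C\|u\|_2$. So $\|u(t)\|_\infty$ is bounded and tends to zero.
\end{proof}

\subsection{The limit equation}
Let $\nabla_*$ be the gradient in the variables that appear in $\Delta_*$. We use the $L^1$ theory of Chen and Perthame \cite{CP} in the following form. The vanishing viscosity limits for \eqref{limit} define a semigroup $S(t)$ of $L^1$ contractions, which preserves order and mass. Suppose that, for every $s>0$, $U\in L^\infty((s,\infty);L^1\cap L^2)$ and $\nabla_*U\in L^2((s,\infty)\times\rr^d)$. Suppose also that
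\begin{equation}\label{entropy}
\partial_t\eta(U)+\partial_1\Theta(U)-\Delta_*\eta(U)+\eta''(U)|\nabla_*U|^2\le0,\qquad \Theta'=\eta'f',
\end{equation}
in distributions, for all smooth convex $\eta$ with $\eta''$ compactly supported. Then $U$ is a kinetic solution from each of its Lebesgue times. By uniqueness of kinetic solutions, after a change on a null set $U$ is a \emph{trajectory}, that is, $U(t)=S(t-s)U(s)$ for $0<s<t$.

The next lemma is the uniqueness theorem of \cite{LP,EVZ1,EVZ2}. We recall the argument in this setting.

\begin{lemma}\label{unique}
Let $U\ge0$ be a trajectory of mass $M$ such that $\int_{|x|>\rho}U(t)\to0$ as $t\to0$, for every $\rho>0$. Then $U=W_M$.
\end{lemma}

\begin{proof}
The semigroup inherits two properties from the viscous equations. First, $\int S(t)g\,dx_1$ solves the heat equation in $x'$. Second, $S(t)$ preserves the order of the primitives $\int_{-\infty}^{x_1}g$. Indeed, the difference of two primitives solves a linear parabolic equation without a term of order zero.

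By the first property, $U(s)$ and $W_M(s)$ have the same integral on almost every line parallel to the $x_1$ axis. On each line, take the mass lying outside $|x_1|<\rho$ and spread it uniformly over this interval. This changes both functions by $o(1)$ in $L^1$ as $s\to0$. If one of the modified functions is shifted by $\pm2\rho$ in $x_1$, their primitives become ordered. Applying $S(t-s)$ and letting $s\to0$ and then $\rho\to0$, we find that $U(t)$ and $W_M(t)$ have the same primitive.
\end{proof}

The functions $W_M$ are nondecreasing in $M$, since they are the asymptotic profiles of ordered solutions of \eqref{eq} with $L=\Delta$ and odd $f$.

\section{$L^p$ estimates}\label{sec3}

\subsection{Local estimates}
By Minkowski's inequality, for every measure $\mu$ and every $\ell>0$,
\begin{equation}\label{mink}
\loc{\mu\ast w}\le|\mu|\ast\loc w,\qquad \|w\|_{L^2(x+\ell Q)}\le\big(1_{(\ell+1)Q}\ast\loc w\big)(x).
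\end{equation}
Let $\alpha(t)=\|u(t)\|_2^{q-1}$ if $k\ge1$, and $\alpha(t)=\sup_{s\ge t}(\|u(s)\|_2+\|u(s)\|_\infty)^{q-1}$ if $k=0$. By Lemma \ref{moll}, $\alpha(t)$ decreases to zero.

\begin{lemma}\label{local}
In the following statements $c$ is any constant with $|c|\le\|u(t)\|_2$, and the majorants do not depend on $t$ or $c$.

{\rm (a)} For each $T\ge1$ there is a majorant $\kappa_T$ such that, for $t\ge0$ and $0\le s\le T$,
\[
\loc{u(t+s)-c}\le\kappa_T\ast\loc{u(t)-c},\qquad \loc{R-TF(c)}\le\alpha(t)\,\kappa_T\ast\loc{u(t)-c},
\]
where $R=\int_0^TK_{T-s}\ast F(u(t+s))\,ds$.

{\rm (b)} Let $\eps>0$. For every sufficiently large $T$ there are $t_0$ and a majorant $\kappa$ with $[\kappa]_T\le\eps$ such that
\[
\loc{u(t+T)-G_T\ast u(t)}\le\kappa\ast\loc{u(t)-c}\qquad\text{for }t\ge t_0.
\]
\end{lemma}

\begin{proof}
Put $\alpha=\alpha(t)$ and $a_s=\loc{u(t+s)-c}$. These functions are uniformly bounded.

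\emph{The case $k\ge1$.} We have $\re P(i\xi)\le C-c_0|\xi|^{2k}$, and the derivatives of $P$ have degree at most $2k$. Hence, for $0<s\le T$, the function $e^{sP(i\xi)}$ and each of its derivatives is $O(e^{-c_0s|\xi|^2})$. In particular, $e^{sP(i\xi)}$ and $\xi e^{sP(i\xi)}$, with all their derivatives, are $O(s^{-7/8}(1+|\xi|)^{-3/4})$.

The action of a convolution from $y+Q$ to $x+Q$ does not change if its kernel is multiplied by a smooth cutoff equal to one on $x-y+2Q$. By integration by parts, the Fourier transform of the new kernel satisfies the above bounds with an extra factor $(1+|x-y|)^{-d-3}$. The remaining factor $e^{s\hat J}$ of $\hat K_s$ corresponds to a measure dominated by $\sum_nT^n|J|^{\ast n}/n!$. Using $L^{2/q}\subset H^{-3/4}$, we obtain a majorant $\kappa'$, depending on $T$, such that
\[
\loc{K_s\ast w}\le\kappa'\ast\loc w,\qquad \loc{K_s\ast w}+\loc{\nabla K_s\ast w}\le s^{-7/8}\kappa'\ast\|w\|_{L^{2/q}(\cdot+Q)}.
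\]
By H\"older's inequality, $\|F(u(t+s))-F(c)\|_{L^{2/q}(x+Q)}\le C\alpha\,a_s(x)$. Since $K_s\ast1=1$, formula \eqref{duhamel} gives
\[
a_s\le\kappa'\ast a_0+C\alpha\int_0^s(s-\sigma)^{-7/8}\kappa'\ast a_\sigma\,d\sigma.
\]
We bound $\alpha$ by $\alpha(0)$ and iterate. The resulting Volterra series converges in the norm $[\,\cdot\,]$. This gives the first inequality in (a), and the second follows from it. We also obtain
\[
\loc{u(t+T)-K_T\ast u(t)}\le C_T\,\alpha\,\kappa'\ast\kappa_T\ast a_0.
\]
As $K_T-G_T$ has mass zero, (b) follows from Lemma \ref{linear}(ii) and $\alpha(t)\to0$.

\emph{The case $k=0$.} We use the relative entropy method \cite{Da}. Let $z(s,x)$ be a bounded Lipschitz solution of $z_s=Lz$, and let $w(s)=u(t+s)-z(s)$. For this computation we may change $F$ outside the range of $u(t+\cdot)$, so that $|F'|\le C\alpha$ on $\rr$. The entropy inequality for $u^2$ and the weak formulation give
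\[
\partial_s\frac{w^2}2+\dv\int_z^u(r-z)(F'(r)-b)\,dr\le w(J\ast w-\Lambda w)-\nabla z\cdot(F(u)-F(z)).
\]
The flux is bounded by $Cw^2$. We integrate over backward cones with top $x+Q$ and use \eqref{mink}. For $s\le T$ this yields
\begin{equation}\label{cone}
\loc{w(s)}\le1_{CTQ}\ast\Big(e^{-\Lambda s}\loc{w(0)}+\int_0^s\big(\loc{J\ast w(\sigma)}+C\alpha\loc{\nabla z(\sigma)}\big)d\sigma\Big).
\end{equation}
Taking $z=c$ and iterating, we get the first inequality in (a). The second follows because $[K_s]$ is bounded for $s\le T$.

For (b), let $\rho$ be a smooth probability density supported in the unit ball, and take $z(s)=\rho\ast K_s\ast u(t)$. Then $\loc{w(0)}\le a_0+\rho\ast a_0$ and $\nabla z(s)=\nabla\rho\ast K_s\ast(u(t)-c)$. By \eqref{duhamel},
\[
J\ast w(s)=(J-J\ast\rho)\ast(u(t+s)-c)-\int_0^sJ\ast\nabla\rho\ast K_{s-\sigma}\ast\big(F(u(t+\sigma))-F(c)\big)d\sigma.
\]
So \eqref{cone} and (a) give $\loc{w(T)}\le\kappa''\ast a_0$ for $t\ge t_0$, where
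\[
[\kappa'']\le CT^{d+2}e^{-\Lambda T}+C_T[J-J\ast\rho]+C_{T,\rho}\,\alpha(t_0).
\]
By Lemma \ref{linear}(ii), $[\rho\ast K_T-G_T]_T\le CT^{-\beta/2}$ uniformly in $\rho$. We take $\kappa=\kappa''+|\rho\ast K_T-G_T|$. To make it small we choose first $T$ large, then $\rho$ close to $\delta_0$, and finally $t_0$ large.
\end{proof}

By \eqref{data}, $H_p(0)<\infty$ for $1\le p\le2$. Part (a) with $c=0$ shows that
\begin{equation}\label{short}
H_p(t+s)\le C_TH_p(t),\qquad 0\le s\le T,\quad 1\le p\le 2.
\end{equation}
Since $\|u\|_p^p\le H_p$, both $u(t)$ and $F(u(t))$ are integrable, and the mass is conserved.

\subsection{Dissipation of the local norms}
Fix $p\in(1,2]$. For $a,b$ in a real Hilbert space let
\begin{gather*}
\eta(a)=|a|^p,\qquad B(b,a)=\eta(b)-\eta(a)-\eta'(a)\cdot(b-a),\\
\Gamma_p(a,b)=\big||a|^{\frac p2-1}a-|b|^{\frac p2-1}b\big|^2,\qquad \Phi_s(r)=(s+r)^{p-2}r^2.
\end{gather*}
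We use the standard equivalences (see for instance \cite{DE})
\begin{equation}\label{equiv}
B(b,a)\simeq|\eta'(b)-\eta'(a)|\,|b-a|\simeq\Gamma_p(a,b)\simeq\Phi_{|a|}(|b-a|).
\end{equation}
Their constants depend only on $p$, since $a$ and $b$ lie in a plane. The function $\Gamma_p^{1/2}$ is a distance. The function $\Phi_s$ is convex, because
\[
\Phi_s''(r)=(s+r)^{p-4}\big(2s^2+4(p-1)sr+p(p-1)r^2\big).
\]
In particular $\Phi_s(r)/r$ is increasing. Also $\Phi_s(\theta r)\le\theta^2\Phi_s(r)$ for $\theta\ge1$. Define
\[
I_p(t)=\sup_{|z|\le1}\int\Gamma_p\big(u(t,x-z),u(t,x)\big)\,dx.
\]
The following proposition contains Theorem \ref{thm.lp}.

\begin{proposition}\label{lyap}
There are $T$, $t_0$ and $c_0>0$, depending on $p$, such that
\[
H_p(t+T)+c_0I_p(t)\le H_p(t)\qquad\text{for }t\ge t_0.
\]
\end{proposition}

\begin{proof}
Let $\eps\in(0,1)$. Take $T$, $t_0$ and $\kappa$ from Lemma \ref{local}(b), with $T$ so large that $[K_T-G_T]_T\le\eps$. In this proof $C$ and $c_0$ do not depend on $\eps$ or $T$. Fix $t\ge t_0$ and write
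\[
u=u(t),\qquad \tilde u=u(t+T),\qquad g=G_T\ast u,\qquad e=\tilde u-g,\qquad \bar u=1_Q\ast u.
\]
A bold letter denotes the map $\mathbf w(x)=w(x+\cdot)\in L^2(Q)$, so that $|\mathbf w(x)|=\loc w(x)$. We identify real numbers with constant elements of $L^2(Q)$.

\medskip\noindent{\bf Step I. The gain from the Gaussian.}
Let
\[
\Psi(z)=\int\Gamma_p(\uu(x-z),\uu(x))\,dx,\qquad \dd=\sup_{|z|\le\sqrt T}\Psi(z)\le 4H_p(t).
\]
The function $\Psi^{1/2}$ is subadditive. Hence $\Psi(z)\le(1+|z|/\sqrt T)^2\dd$ for all $z$. Averaging $\Psi(z)\le2\Psi(y)+2\Psi(z-y)$ over $|y|\le\sqrt T$ also gives $\dd\le C\int G_{2T}\Psi$. By \eqref{equiv} and the triangle inequality,
\begin{equation}\label{gain}
\begin{split}
\int\eta(\uu)-\int\eta(\mathbf g)&=\iint G_T(z)B(\uu(x-z),\mathbf g(x))\,dz\,dx\\
&\ge c_0\iint G_T(z)G_T(z')\Psi(z-z')\,dz\,dz'\ge c_0\dd.
\end{split}
\end{equation}

\medskip\noindent{\bf Step II. Oscillations.}
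At the point $x$ we write $\Phi$ for $\Phi_{|\bar u(x)|}$. Minkowski's inequality gives $|\uu(x)-\bar u(x)|\le\int_{2Q}|\uu(x-z)-\uu(x)|\,dz$. By \eqref{equiv} and Jensen's inequality, it follows that $\int\Gamma_p(\uu,\bar u)\le C\dd$. The triangle inequality then yields
\begin{equation}\label{osc0}
\int\Phi\big(|\uu(x-z)-\bar u(x)|\big)\,dx\le C\big(1+|z|/\sqrt T\big)^2\dd.
\end{equation}
For a majorant $\pi$ set $\Omega_\pi(x)=\int|\uu(x-z)-\bar u(x)|\,d\pi(z)$. By \eqref{osc0} and Jensen's inequality,
\begin{equation}\label{osc}
\int\Phi(\Omega_\pi(x))\,dx\le C(1+[\pi]_T)^2\dd.
\end{equation}
Note that $\Omega_\pi(x)=(\pi\ast\loc{u-c})(x)$ for $c=\bar u(x)$, and that this constant is admissible in Lemma \ref{local}.

Since $\Phi_s(r)\simeq\min(s^{p-2}r^2,r^p)$, H\"older's inequality gives
\[
\int_Q\Gamma_p(u(x-z+y),\bar u(x))\,dy\le C\Phi\big(|\uu(x-z)-\bar u(x)|\big).
\]
Together with \eqref{osc0}, this shows that $I_p(t)\le C\dd$.

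\medskip\noindent{\bf Step III. The error.}
By convexity,
\begin{equation}\label{split}
\eta(\tilde\uu)-\eta(\mathbf g)\le\eta'(\tilde\uu)\cdot\mathbf e=\big(\eta'(\tilde\uu)-\eta'(\bar u)\big)\cdot\mathbf e+\eta'(\bar u)\,(1_Q\ast e).
\end{equation}
Let $\Omega=\Omega_{G_T+\kappa/\eps}$. By Lemma \ref{local}(b), $|\mathbf e|\le\eps\Omega$ and $|\tilde\uu-\bar u|\le\Omega$. So the first term on the right of \eqref{split} is at most $C\eps\Phi(\Omega)$, and its integral is at most $C\eps\dd$.

For the second term we use the conservative form of the equation. By \eqref{duhamel}, $e=\mu\ast u-\dv R$, where $\mu=K_T-G_T$. Thus
\[
\int\eta'(\bar u)\,(1_Q\ast e)=\int\eta'(\bar u)\,(\mu\ast\bar u)+\int h\cdot R,\qquad h=(\nabla1_Q)\ast\eta'(\bar u).
\]
The measure $\mu$ has mass zero, and $\int\eta(\bar u(x-z))\,dx$ does not depend on $z$. Using $|\bar u(x-z)-\bar u(x)|\le|\uu(x-z)-\bar u(x)|$ and \eqref{osc0}, we get
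\[
\int\eta'(\bar u)\,(\mu\ast\bar u)=-\iint B(\bar u(x-z),\bar u(x))\,dx\,d\mu(z)\le C[\mu]_T\dd\le C\eps\dd.
\]

It remains to estimate $\int h\cdot R$. Let $\omega=\Omega_{1_{4Q}+\kappa_T}$. By \eqref{mink}, $|\bar u(y)-\bar u(x)|\le\omega(x)$ for $y\in x+2Q$. Since $\nabla1_Q$ is a finite measure of mass zero carried by $\partial Q$, it follows that $|h|\le C\Phi(\omega(x))/\omega(x)$ on $x+Q$. Lemma \ref{local}(a) gives $\loc{R-TF(\bar u)}\le C_T\alpha(t)\,\omega$. Therefore
\[
\int h\cdot(R-TF(\bar u))\le\int\loc h\loc{R-TF(\bar u)}\le C_T\alpha(t)\int\Phi(\omega)\le C_T\alpha(t)\dd.
\]
Finally, the function $x\mapsto\int_0^{\bar u(x)}F\eta''$ is integrable, so its increments have integral zero. Hence
\[
\int h\cdot F(\bar u)=\iint\Big(\int_{\bar u(x)}^{\bar u(x-z)}\big(F(\bar u(x))-F(r)\big)\eta''(r)\,dr\Big)\cdot d(\nabla1_Q)(z)\,dx.
\]
The inner integral is bounded by $C\alpha(t)\Phi(\omega(x))$, by \eqref{equiv}. So this term is also at most $C_T\alpha(t)\dd$.

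Adding these estimates and \eqref{gain}, we arrive at
\[
H_p(t+T)\le H_p(t)-\big(c_0-C\eps-C_T\alpha(t)\big)\dd.
\]
We fix $\eps$ small, then $T$, and then we increase $t_0$. Since $I_p(t)\le C\dd$, the proposition follows.
\end{proof}

Iterating the proposition, integrating over the starting time, and using \eqref{short} and $I_p\le4H_p$ on bounded intervals, we obtain
\begin{equation}\label{hp}
\sup_{s\ge t}H_p(s)+\int_t^\infty I_p(s)\,ds\le CH_p(t),\qquad t\ge0,\quad 1<p\le2.
\end{equation}
This gives a first decay rate. Fix $p\in(1,q)$. As $\|u(t)\|_p$ is bounded, splitting the frequencies at $|\xi|=\rho\le1$ and using the Hausdorff--Young inequality gives
\[
E\le C\rho^{d(2/p-1)}+C\rho^{-2}D.
\]
So $D\ge c_0E^{N}$ for some $N>1$, and by \eqref{energy} $E(t)$ is bounded by a negative power of $t$. We interpolate between $H_p$ and $H_2=E$ and use \eqref{hp}. This gives $\sigma\in(0,1)$ such that
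\begin{equation}\label{rough}
H_q(t)+\int_t^\infty I_q(s)\,ds\le C(1+t)^{-2\sigma}.
\end{equation}

\section{Kato type estimates}\label{sec4}

In this section $w=G_1\ast u$, and $\sigma$ is the exponent in \eqref{rough}. We first show that very small values of $w$ carry little mass.

\begin{lemma}\label{small}
There is $r\in(0,1)$ such that $\int|w(t)|^rdx\le C(1+t)^3$.
\end{lemma}

\begin{proof}
Fix $t$, and for $j\in\mathbb Z^d$ let
\[
a_j=\sup_{j+2Q}|G_1\ast K_t|+\int_0^t\sup_{j+2Q}|\nabla G_1\ast K_s|\,ds,\qquad
b_j=\loc\varphi(j)+\sup_{s\le t}\loc{u(s)}(j)^q.
\]
By \eqref{duhamel}, $\sup_{j+Q}|w(t)|\le C\sum_ia_{j-i}b_i$. Hence, for $r<1$,
\[
\int|w(t)|^r\le C\sum_ja_j^r\sum_jb_j^r.
\]
Writing $G_1=G_{1/2}\ast G_{1/2}$, we see from Lemma \ref{linear}(iii) that $\sum_j(1+|j|)^2a_j\le C(1+t)^2$. If $r$ is close to one, H\"older's inequality gives $\sum_ja_j^r\le C(1+t)^2$ and, by \eqref{data}, $\sum_j\loc\varphi(j)^r<\infty$. We also take $qr>1$. Then \eqref{mink}, Lemma \ref{local}(a) with $c=0$ and $T=1$, and \eqref{hp} give
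\[
\sum_j\sup_{s\le t}\loc{u(s)}(j)^{qr}\le C\sum_{0\le n\le t}H_{qr}(n)\le C(1+t).\qedhere
\]
\end{proof}

We now regularize on a slowly growing scale. Put
\[
\tau=\tau(t)=(1+t)^\sigma,\qquad V(t)=G_{\tau}\ast w(t),\qquad \mu_t=(L-\Delta)G_{\tau}.
\]
The kernel $\mu_t$ has zero mass and zero first moments, and $[\mu_t]_\tau\le C\tau^{-1-\beta/2}$.

\begin{proposition}\label{kato}
There is a nonnegative function $\mathcal E\in L^1((0,\infty)\times\rr^d)$ such that
\begin{equation}\label{kato.ineq}
\partial_t|V|+\dv G_{\tau+1}\ast\big(\sgn(u)F(u)\big)\le(1+\tau')\Delta|V|+\mu_t\ast|w|+\mathcal E.
\end{equation}
\end{proposition}

\begin{proof}
The function $V$ satisfies
\[
V_t+\dv G_{\tau+1}\ast F(u)=(1+\tau')\Delta V+\mu_t\ast w.
\]
We multiply by $\sgn V(x)$ and use $\sgn(V)\Delta V\le\Delta|V|$. In the two convolutions we replace $\sgn V(x)$ by $\sgn u(x-z)$ and $\sgn w(x-z)$, respectively. If $a,b\in\rr$ and $ab\le0$, then $|b|^p\le\Gamma_p(a,b)$. Hence, for all $a,b\in\rr$, $\delta>0$ and $p\in(1,2]$,
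\begin{gather*}
|(\sgn a-\sgn b)F(b)|\le C\Gamma_q(a,b),\\
|(\sgn a-\sgn b)\,b|\le2\delta^{1-r}|b|^r+2\delta^{1-p}\Gamma_p(a,b).
\end{gather*}
By subadditivity, $\int\Gamma_p(u(x-z),u(x))\,dx\le(1+|z|)^2I_p$. By \eqref{equiv} and Jensen's inequality, this gives $\int\Gamma_p(G_s\ast u,u)\le CsI_p$ for $s\ge1$. Consequently
\[
\int\Gamma_p(V(x),u(x-z))\,dx+\int\Gamma_p(V(x),w(x-z))\,dx\le C(\tau+|z|^2)I_p.
\]
We integrate this against $|\mu_t(z)|$, and, with $p=q$, against $|\nabla G_{\tau+1}(z)|$. Using Lemma \ref{small}, we obtain \eqref{kato.ineq} with
\[
\|\mathcal E(t)\|_1\le C\tau^{1/2}I_q(t)+C\delta^{1-r}(1+t)^3+C\delta^{1-p}\tau^{-\beta/2}I_p(t).
\]
The first term is integrable in time by \eqref{rough}. Choose
\[
\delta=(1+t)^{-5/(1-r)},\qquad p=1+\sigma\beta(1-r)/10.
\]
Then the second term is $C(1+t)^{-2}$. The third is $CI_p(t)$, which is integrable by \eqref{hp}.
\end{proof}

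\begin{proof}[Proof of Theorem \ref{thm.l1}]
Integrating \eqref{kato.ineq} gives $\|V(t)\|_1\le\|V(s)\|_1+\int_s^\infty\|\mathcal E\|_1$ for $t\ge s$. So $\|V(t)\|_1$ is bounded and has a limit. We transfer this first to $w$ and then to $u$.

By \eqref{duhamel}, Lemma \ref{linear} and \eqref{rough},
\[
\|w(t+\tau(t))-V(t)\|_1\le C\tau^{-\beta/2}\|w(t)\|_1+C\tau(1+t)^{-2\sigma}.
\]
The map $t\mapsto t+\tau(t)$ is increasing and onto $[1,\infty)$. The norm $\|w(t)\|_1$ is locally bounded, and $C\tau^{-\beta/2}\le1/2$ for large $t$. It follows that $\|w(t)\|_1$ is bounded, and then that the left hand side tends to zero. Since $\|\nabla V(t)\|_1\le C\tau^{-1/2}$, we also have
\begin{equation}\label{shift}
\|w(t,\cdot-z)-w(t)\|_1\to0\qquad\text{for every fixed }z.
\end{equation}

Lemma \ref{local}(b) with $c=0$ and $T\ge2$ gives, for large $t$,
\[
\int\loc{u(t+T)-G_{T-1}\ast w(t)}\,dx\le\eps H_1(t).
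\]
With $\eps=1/2$ this yields $H_1(t+T)\le C\|w(t)\|_1+\frac12H_1(t)$. So $H_1$ is bounded, and with it $\|u(t)\|_1$. With $\eps$ arbitrary, the same inequality shows that \eqref{shift} also holds for $u$. By dominated convergence $\|u(t)-w(t)\|_1\to0$, and therefore
\begin{equation}\label{back}
\lim_{t\to\infty}\|u(t+\tau(t))-V(t)\|_1=0.
\end{equation}
Thus $\|u(t)\|_1$ has a limit. Since the mass is conserved, the limits $M_\pm$ exist.
\end{proof}

\section{Decay and compactness estimates}\label{sec5}

From now on $u$ solves \eqref{eq}, and $N=\sup_t\|u(t)\|_1$. In this section $v=G_1\ast u$ and $\delta_zA=A(\cdot+z)-A$.

Fix $\chi\in C_c^\infty((\frac12,2))$ with $\chi\ge0$ and $\sum_{j\in\mathbb Z}\chi(2^{-j}s)=1$ for $s>0$. For a level $\ell\in\rr\setminus\{0\}$ define
\[
\eta_j^\ell(s)=\int_0^s\chi(r/\ell)f'(r)^j\,dr,\qquad j=0,1,2.
\]

\begin{lemma}\label{inter}
For all $\ell\ne0$, $z\in\rr^d$ and $t\ge0$,
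\begin{equation}\label{besov}
\int_t^\infty\|\delta_z\eta_0^\ell(v(s))\|_4^4\,ds\le C\ell^2\big(|z_1|\,|\ell|^{1-q}+|z'|^2\big)E(t).
\end{equation}
\end{lemma}

\begin{proof}
Write $\eta_j=\eta_j^\ell$ and $A_j=\eta_j(v)$. By \eqref{eq.v},
\[
\partial_tA_j+\partial_1A_{j+1}=\eta_j'(v)\dv(\nabla v+\RR),\qquad j=0,1.
\]
We have $|\eta_j|+|\ell\eta_j'|+|\ell^2\eta_j''|\le C|\ell|^{1+j(q-1)}$ and $\eta_j(0)=0$. For $h\in\rr$ let
\[
Z(h)=\int A_0(x+he_1)A_1(x)\,dx,\qquad Y(h)=\int\big(A_0(x+he_1)A_2(x)-A_1(x+he_1)A_1(x)\big)dx.
\]
Integrating by parts in the terms that contain $\dv(\nabla v+\RR)$ and using \eqref{est.v}, we find
\[
|\partial_tZ-\partial_hY|\le C|\ell|^{q-1}D,\qquad |Z|\le C|\ell|^{q-1}E.
\]
We multiply $\partial_tZ-\partial_hY$ by $\sgn h$ and integrate over $|h|<|z_1|$ and in time. By \eqref{energy}, for every $t'>t$,
\[
\int_t^{t'}\big(2Y(0)-Y(z_1)-Y(-z_1)\big)ds\le C|z_1|\,|\ell|^{q-1}E(t).
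\]
With $\delta=\delta_{z_1e_1}$, the integrand equals $\int\big(\delta A_0\,\delta A_2-(\delta A_1)^2\big)dx$. Let $I$ be the interval between $v(x)$ and $v(x+z_1e_1)$. Then
\[
\delta A_0\,\delta A_2-(\delta A_1)^2=\frac12\int_I\int_I\chi\Big(\frac r\ell\Big)\chi\Big(\frac{r'}\ell\Big)(f'(r)-f'(r'))^2dr\,dr'\ge c_0|\ell|^{2q-4}|\delta A_0|^4.
\]
Here we used that $|f''|\ge c_0|\ell|^{q-2}$ between $\ell/2$ and $2\ell$. We also used that a density $0\le g\le1$ satisfies $\iint g(r)g(r')(r-r')^2\ge c_0(\int g)^4$. This proves \eqref{besov} for $z'=0$. For $z_1=0$ it follows from $\|\delta_zA_0\|_4^4\le C\ell^2|z|^2\|\nabla v\|_2^2$. The triangle inequality gives the general case.
\end{proof}

\begin{lemma}\label{decay}
For all $\ell>0$ and $t>0$,
\begin{equation}\label{weak}
\int_t^\infty\int_{\{|v(s)|>\ell\}}v^2\,dx\,ds\le C\ell^{-1/\gamma}E(t).
\end{equation}
Moreover, $E(t)\le Ct^{-\gamma}$.
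\end{lemma}

\begin{proof}
For $\ell\neq 0$, the function $A_0=\eta_0^\ell(v(s))$ vanishes outside a set of measure at most $2N/|\ell|$. Consider
\[
\mathcal B=\{z:\ |z_1|\le\theta|\ell|^{q-1},\ |z'|\le\sqrt\theta\},\qquad \theta=C|\ell|^{-1/\gamma},
\]
with $C$ chosen so that $|\mathcal B|\ge4N/|\ell|$. For every $x$ we have $A_0(x+z)=0$ for at least half of the points $z\in\mathcal B$. Averaging \eqref{besov} over $\mathcal B$ therefore gives $\int_t^\infty\|A_0\|_4^4\,ds\le C|\ell|^{2-1/\gamma}E(t)$. Since $|A_0|\ge c_0|\ell|$ where $v/\ell\ge2$, we obtain
\[
\int_t^\infty|\{|v(s)|>\ell\}|\,ds\le C\ell^{-2-1/\gamma}E(t)\qquad\text{for }\ell>0.
\]
Integration over the levels gives \eqref{weak}.

Since $E$ is nonincreasing, \eqref{est.v} and \eqref{weak} yield
\[
tE(2t)\le2\int_t^{2t}\big(\|v\|_2^2+\|u-v\|_2^2\big)ds\le2t\ell N+C(\ell^{-1/\gamma}+1)E(t).
\]
Take $\ell=(\eps t)^{-\gamma}$ with $\eps$ small and fixed. For large $t$ we get $E(2t)\le Ct^{-\gamma}+2^{-\gamma-1}E(t)$. Hence $t^\gamma E(t)$ is bounded.
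\end{proof}

It remains to control the tails. Let $\mathcal O_\rho(t)=\{x:\ |(t^{-\nu}x_1,t^{-1/2}x')|\ge\rho\}$.

\begin{lemma}\label{tails}
For $\rho\ge1$, $\displaystyle\limsup_{t\to\infty}\int_{\mathcal O_\rho(t)}|u(t)|\,dx\le C/\rho$.
\end{lemma}

\begin{proof}
By Lemma \ref{decay}, $\|u(s)\|_q^q\le N^{2-q}E(s)^{q-1}\le Cs^{\nu-1}$. We test \eqref{kato.ineq} with a smooth function $\psi(x)$, $0\le\psi\le1$. The moment conditions on $\mu_t$ give, for $s\le t$,
\[
\int\psi|V(t)|\le\int\psi|V(s)|+\int_s^\infty\|\mathcal E\|_1+Ct\|\nabla^2\psi\|_\infty+Ct^\nu\|\partial_1\psi\|_\infty.
\]
Take $\psi(x)=\psi_0(\rho^{-1}t^{-\nu}x_1,\rho^{-1}t^{-1/2}x')$, where $\psi_0$ vanishes near the origin and equals one outside the unit ball. Since $\nu\ge1/2$, the last two terms are at most $C/\rho$ for $t\ge1$. The first two disappear when we let $t\to\infty$ and then $s\to\infty$. We conclude by \eqref{back}, since $\mathcal O_\rho(t+\tau(t))\subset\mathcal O_\rho(t)$.
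\end{proof}

\section{Asymptotic behavior}\label{sec6}

We now prove Theorem \ref{thm.main}. Fix $\tau\ge1$, and let $v$ and $\RR$ be as in Lemma \ref{moll}. For $\lambda\ge1$ define
\[
u_\lambda(t,x)=\lambda^\gamma u(\lambda t,\lambda^\nu x_1,\lambda^{1/2}x').
\]
Define $v_\lambda$ in the same way, and $\RR_\lambda$ with the factor $\lambda^{\gamma+1/2}$ in place of $\lambda^\gamma$. Since $\gamma=\nu+(d-1)/2$, we have $\|u_\lambda(t)\|_1\le N$ and $\|u_\lambda(t)\|_2^2\le Ct^{-\gamma}$. With $\nabla_\lambda=(\lambda^{1/2-\nu}\partial_1,\nabla_{x'})$, equation \eqref{eq.v} becomes
\begin{equation}\label{resc}
\partial_tv_\lambda+\partial_1f(v_\lambda)=\nabla_\lambda\cdot(\nabla_\lambda v_\lambda+\RR_\lambda).
\end{equation}
By \eqref{energy}, \eqref{est.v} and Lemma \ref{decay}, for every $t>0$,
\begin{equation}\label{resc.est}
\begin{gathered}
\int_t^\infty\|\nabla_\lambda v_\lambda\|_2^2\le Ct^{-\gamma},\qquad
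\int_t^\infty\|u_\lambda-v_\lambda\|_2^2\le\frac{C\tau}\lambda t^{-\gamma},\\
\limsup_{\lambda\to\infty}\int_t^\infty\|\RR_\lambda\|_2^2\le C\eps_\tau t^{-\gamma},
\end{gathered}
\end{equation}
with $C$ independent of $\tau$.

\medskip\noindent{\bf Step I. Compactness.}
Take $\tau=1$, and let $\Pi=(t_1,t_2)\times\rr^d$ with $0<t_1<t_2<\infty$. Estimates \eqref{besov} and \eqref{weak} are invariant under the scaling. So they hold for $v_\lambda$, with $E(t)$ replaced by $Ct^{-\gamma}$. We write
\[
v_\lambda=\sum_{\ell\in\pm2^{\mathbb Z}}\eta_0^\ell(v_\lambda).
\]
The sum over small levels is uniformly small in $L^2(\Pi)$ by the $L^1$ bound. The same holds for the sum over large levels by \eqref{weak}. Each of the finitely many remaining terms vanishes outside a subset of $\Pi$ of bounded measure, and satisfies \eqref{besov}. Hence $\|\delta_zv_\lambda\|_{L^2(\Pi)}\to0$ as $z\to0$, uniformly in $\lambda$. By \eqref{resc}, $\partial_tv_\lambda$ is bounded in $L^2((t_1,t_2);H^{-2})$. Thus $(v_\lambda)$ is relatively compact in $L^2$ on bounded subsets of $\Pi$.

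We combine this with \eqref{resc.est}, Lemma \ref{tails} and the uniform integrability given by \eqref{weak}. Every sequence $\lambda\to\infty$ then has a subsequence along which
\begin{equation}\label{strong}
u_\lambda\to U\quad\text{in }L^1(\Pi)\cap L^2(\Pi),\quad\text{for every }\Pi.
\end{equation}
By Theorem \ref{thm.l1} and Lemma \ref{tails}, for almost every $t>0$ and all $\rho\ge1$,
\begin{equation}\label{prop.U}
\int U^\pm(t)\,dx=M_\pm,\qquad \int_{\mathcal O_\rho(t)}|U(t)|\,dx\le C/\rho.
\end{equation}

\medskip\noindent{\bf Step II. The entropy inequalities.}
For every fixed $\tau$, \eqref{resc.est} shows that $v_\lambda\to U$ in $L^2(\Pi)$. It also shows that $\nabla_\lambda v_\lambda$ converges weakly in $L^2(\Pi)$ to $\nabla_*U$, whose first component is understood to be zero if $\nu>1/2$. For $\eta$ as in \eqref{entropy},
\begin{multline*}
\partial_t\eta(v_\lambda)+\partial_1\Theta(v_\lambda)-\nabla_\lambda\cdot\nabla_\lambda\eta(v_\lambda)+\eta''(v_\lambda)|\nabla_\lambda v_\lambda|^2\\
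=\nabla_\lambda\cdot\big(\eta'(v_\lambda)\RR_\lambda\big)-\eta''(v_\lambda)\nabla_\lambda v_\lambda\cdot\RR_\lambda.
\end{multline*}
We test this with a nonnegative function in $C_c^\infty((0,\infty)\times\rr^d)$ and let $\lambda\to\infty$. The first three terms converge, and the fourth is lower semicontinuous. By \eqref{resc.est}, the upper limit of the right hand side is at most $C\eps_\tau^{1/2}$. Since $U$ does not depend on $\tau$, we can let $\tau\to\infty$, and we obtain \eqref{entropy}. Hence $U$ is a trajectory of $S$, and by continuity \eqref{prop.U} holds for all $t>0$.

\medskip\noindent{\bf Step III. Identification of the profile.}
Since $S$ preserves order, $S(t-s)U^+(s)\ge U^+(t)$ for $0<s<t$. Both sides have mass $M_+$, so they are equal. Thus $U^+$ is a trajectory, and for the same reason so is $-U^-$. By \eqref{prop.U}, both concentrate at the origin as $t\to0$. Lemma \ref{unique} gives $U^+=W_{M_+}$.

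If $f$ is even, then $U^-(t,-x_1,x')$ is a nonnegative trajectory, so it equals $W_{M_-}$. This gives the profile in (ii).

If $f$ is odd, then $U^-$ itself is a trajectory, so $U^-=W_{M_-}$. The functions $W_{M_+}$ and $W_{M_-}$ are ordered, while $U^+U^-=0$. Hence $M_+=0$ or $M_-=0$. As $M_+-M_-=M$, we get $U=W_M$.

In both cases $U=W$, so \eqref{strong} holds for the whole family.

\medskip\noindent{\bf Step IV. Convergence at a fixed time.}
The functions $v_\lambda$ are equicontinuous in time with values in $H^{-2}$, so $v_\lambda(1)\to W(1)$ in distributions. Now $v_\lambda(1)$ is a mollification of $u_\lambda(1)$ on a vanishing scale. Hence $u_\lambda(1)\rightharpoonup W(1)$ in $L^2$. By \eqref{energy} and \eqref{strong}, for $0<h<1$,
\[
\limsup_{\lambda\to\infty}\|u_\lambda(1)\|_2^2\le\frac1h\int_{1-h}^1\|W(t)\|_2^2\,dt.
\]
By self-similarity, the right hand side tends to $\|W(1)\|_2^2$ as $h\to0$. So $u_\lambda(1)\to W(1)$ strongly in $L^2$. By Lemma \ref{tails} the convergence also holds in $L^1$, and therefore in $L^p$ for $1\le p\le2$. Returning to the original variables gives \eqref{conv}. This completes the proof of Theorem \ref{thm.main}. \qed

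\begin{proof}[Proof of Corollary \ref{cor}]
Here (H2) holds with $k=0$, and so does \eqref{norm}. Suppose first that $\varphi\in L^1\cap L^\infty$. Lemma \ref{moll} uses neither the moment of order $2+\beta$ nor the weight in \eqref{data}, so it remains valid. Since $J\ge0$, the entropy solution satisfies the exact Kato inequality
\[
\partial_t|u|+\partial_1|f(u)|\le L|u|.
\]
So $\|u(t)\|_1$ is nonincreasing, which gives the conclusion of Theorem \ref{thm.l1}. As $\|L\psi\|_\infty\le C\|\nabla^2\psi\|_\infty$, the proof of Lemma \ref{tails} applies directly to $u$. Sections \ref{sec5} and \ref{sec6} use no other result from Sections \ref{sec3} and \ref{sec4}, so \eqref{conv} holds.

For $J\ge0$ the flow is an $L^1$ contraction, and the solution with datum $\varphi\in L^1$ is defined by density. Approximating $\varphi$ by bounded data of the same mass gives the result.
\end{proof}

\begin{thebibliography}{99}

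\bibitem{ABS} C. J. Amick, J. L. Bona and M. E. Schonbek, Decay of solutions of some nonlinear wave equations, \emph{J. Differential Equations} 81 (1989), 1--49.

\bibitem{BKL} S. Benachour, G. Karch and Ph. Lauren\c{c}ot, Asymptotic profiles of solutions to convection-diffusion equations, \emph{C. R. Math. Acad. Sci. Paris} 338 (2004), 369--374.

\bibitem{BrKL} J. Bricmont, A. Kupiainen and G. Lin, Renormalization group and asymptotics of solutions of nonlinear parabolic equations, \emph{Comm. Pure Appl. Math.} 47 (1994), 893--922.

\bibitem{Ca} A. Carpio, Large time behaviour in convection-diffusion equations, \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4)} 23 (1996), 551--574.

\bibitem{CIP} C. M. Cazacu, L. I. Ignat and A. F. Pazoto, On the asymptotic behavior of a subcritical convection-diffusion equation with nonlocal diffusion, \emph{Nonlinearity} 30 (2017); arXiv:1506.04418.

\bibitem{CP} G.-Q. Chen and B. Perthame, Well-posedness for non-isotropic degenerate parabolic-hyperbolic equations, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 20 (2003), 645--668.

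\bibitem{Da} C. M. Dafermos, The second law of thermodynamics and stability, \emph{Arch. Rational Mech. Anal.} 70 (1979), 167--179.

\bibitem{DIQ} N. De Nitti, L. I. Ignat and F. Quir\'os, Convection--diffusion equations with non-integrable initial data, arXiv:2611.22679.

\bibitem{DS} P. Diaconis and L. Saloff-Coste, Convolution powers of complex functions on $\mathbb Z$, \emph{Math. Nachr.} 287 (2014), 1106--1130.

\bibitem{DE} L. Diening and F. Ettwein, Fractional estimates for non-differentiable elliptic systems with general growth, \emph{Forum Math.} 20 (2008), 523--556.

\bibitem{EIQ} J. Endal, L. I. Ignat and F. Quir\'os, Large-time behaviour for anisotropic stable nonlocal diffusion problems with convection, arXiv:2207.01874.

\bibitem{EVZ1} M. Escobedo, J. L. V\'azquez and E. Zuazua, Asymptotic behaviour and source-type solutions for a diffusion-convection equation, \emph{Arch. Rational Mech. Anal.} 124 (1993), 43--65.

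\bibitem{EVZ2} M. Escobedo, J. L. V\'azquez and E. Zuazua, A diffusion-convection equation in several space dimensions, \emph{Indiana Univ. Math. J.} 42 (1993), 1413--1440.

\bibitem{EZ} M. Escobedo and E. Zuazua, Large time behavior for convection-diffusion equations in $\rr^N$, \emph{J. Funct. Anal.} 100 (1991), 119--161.

\bibitem{GP} F. Golse and B. Perthame, Optimal regularizing effect for scalar conservation laws, \emph{Rev. Mat. Iberoam.} 29 (2013), 1477--1504.

\bibitem{HKNS} N. Hayashi, E. I. Kaikina, P. I. Naumkin and I. A. Shishmarev, \emph{Asymptotics for Dissipative Nonlinear Equations}, Lecture Notes in Math. 1884, Springer, 2006.

\bibitem{IS} L. I. Ignat and D. Stan, Asymptotic behavior of solutions to fractional diffusion-convection equations, \emph{J. London Math. Soc.} 97 (2018), 258--281.

\bibitem{Ka} G. Karch, Self-similar large time behavior of solutions to Korteweg--de Vries--Burgers equation, \emph{Nonlinear Anal.} 35 (1999), 199--219.

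\bibitem{Kr} S. N. Kru\v{z}kov, First order quasilinear equations in several independent variables, \emph{Math. USSR-Sb.} 10 (1970), 217--243.

\bibitem{LP} T.-P. Liu and M. Pierre, Source-solutions and asymptotic behavior in conservation laws, \emph{J. Differential Equations} 51 (1984), 419--441.

\bibitem{Ta} L. Tartar, Compensated compactness and applications to partial differential equations, in \emph{Nonlinear Analysis and Mechanics: Heriot-Watt Symposium, Vol. IV}, Pitman, 1979, 136--212.

\end{thebibliography}

\end{document}
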